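# Quantized dual graded graphs: growth bounds and Lam's Kac–Moody problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam proved that every quantized dual graded graph gives an expansion $\sum_v f(v)f'(v)=r^n[n]_q!$. We strengthen this by bounding the number of nonzero terms from below. For multiplicity-free graphs the bound is the $r$-Fibonacci number, and it is attained. For multiplicities at most $B$ the least possible exponential growth rate is of order $r/B$. We also solve Lam's problem on quantizing the Kac–Moody dual graded graphs, by determining exactly which of them have a quantization.

## 1. Introduction

Let $V=\bigsqcup_{n\ge0}V_n$ with $V_0=\{\emptyset\}$, and write $h(v)=n$ for $v\in V_n$. Let $\Gamma,\Gamma'$ be locally finite graphs on $V$ whose edges go from $V_n$ to $V_{n+1}$. Their weights are $m(x,y),m'(x,y)\in\mathbb N[q]$, with weight $0$ meaning no edge. They form a *quantized dual graded graph* (qDGG) with coefficient $r\in\mathbb Z_{>0}$ if, for all $x,u\in V_n$,
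$$\sum_y m(x,y)m'(u,y)=r\,\delta_{xu}+q\sum_z m'(z,x)m(z,u).\tag{1}$$
With $Ux=\sum_y m(x,y)y$ and $Dy=\sum_x m'(x,y)x$, this says $DU-qUD=rI$. Setting $q=1$ gives a dual graded graph in the sense of Fomin [F], and the qDGG is called a *quantization* of it.

Put $[n]=1+q+\dots+q^{n-1}$ and $w(x,y)=m(x,y)m'(x,y)$. An edge with $w\neq0$ is a *common edge*, and its *multiplicity* is $w|_{q=1}$.

### Previous results

Let $f(v)$ and $f'(v)$ be the total weights of the paths from $\emptyset$ to $v$ in $\Gamma$ and $\Gamma'$. Lam's main theorem [L, Theorem 4], which extends identities of Stanley [S] and Fomin [F], is
$$\sum_{v\in V_n}f(v)f'(v)=r^n[n]!.\tag{2}$$
Lam gave several examples, including a quantization of the Fibonacci poset $Z(r)$. More appear in [BLL]. He asked for quantizations of Young's lattice (Problem 1) and of the Kac–Moody dual graded graphs of Lam and Shimozono [LS] (Problem 2).

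The strongest subsequent result I know is due to Byrnes [By]: $Z(r)$ is the only $r$-differential poset with a quantization. This answers Problem 1 negatively. It concerns the case in which $\Gamma$ and $\Gamma'$ have the same edges and all multiplicities are $1$. The Kac–Moody graphs generally have neither property, and to my knowledge Problem 2 has remained open.

### New results

Identity (2) is exact, but says nothing about how many terms it has. Let $N_n$ be the number of its nonzero terms, with $N_{-1}=0$.

**Theorem 1.** *Consider any qDGG with coefficient $r$.*

*(a) If all common edges have multiplicity $1$, then $N_{n+1}\ge rN_n+N_{n-1}$ for all $n\geq 0$. Equality holds for Lam's quantization of $Z(r)$.*

*(b) Let $B\ge r$ and $n\geq1$. If all common edges in $V_0\cup\dots\cup V_n$ have multiplicity at most $B$, then*
$$N_n\ge\frac{2r}{3B}\Big(1+\frac r{6B}\Big)^{n-1}.$$

*Part (b) is sharp up to a constant factor in the exponent. Whenever $2r\mid B$, there is a qDGG with all multiplicities at most $B$ and $N_n\le4^{rn/B}$ for all $n$.*

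Thus no dual graded graph with bounded multiplicities and subexponential growth has a quantization. An example not covered by Byrnes's theorem is the shifted Young graph. More generally, any qDGG with $|V_n|\le e^{O(\sqrt n)}$ must have multiplicities $\Omega(\sqrt n)$ by height $n$, whatever its edges are.

We now recall the construction of [LS]. Take a generalized Cartan matrix with finite index set $I$ and Weyl group $W$. Let $\Lambda$ be a dominant integral weight, and put $\lambda_i=\langle\alpha_i^\vee,\Lambda\rangle$. Let $K=\sum k_i\alpha_i^\vee$ be central, with $k_i\in\mathbb N$. Both graphs have vertex set $W$, graded by the length $\ell$.

- In $\Gamma_s(\Lambda)$, a Bruhat cover $v\lessdot vs_\alpha$ (with $\alpha>0$) has weight $\langle\alpha^\vee,\Lambda\rangle$.
- In $\Gamma_w(K)$, a weak cover $v<s_iv$ has weight $k_i$.

These graphs are dual with coefficient $r=\langle K,\Lambda\rangle$, which we assume positive. Call a component of the Dynkin diagram *active* if both $K$ and $\Lambda$ are nonzero on it.

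**Theorem 2.** *The pair $(\Gamma_s(\Lambda),\Gamma_w(K))$ has a quantization if and only if there is exactly one active component, and that component is either*

*(i) of type $A_1^{(1)}$, or*

*(ii) of type $A_2^{(2)}$, numbered so that $k_1=2k_0$, with $\lambda_0$ even or $\lambda_1=0$.*

*The same holds for the restriction to the minimal coset representatives $W^J$, for any $J\subseteq\{i:\lambda_i=0\}$.*

Finally, Byrnes's answer to Problem 1 remains negative even if we drop integrality and impose no condition at $q=1$.

**Theorem 3.** *There are no nonzero weights $m,m'\in\mathbb R_{\ge0}[q,q^{-1}]$ on the covers of Young's lattice that satisfy (1) for some real $r>0$.*

## 2. Preliminaries

**Lemma 4.** *The restriction of a qDGG to $\{v:f(v)f'(v)\ne0\}$ is a qDGG with the same $r$, $f$ and $f'$.*

*Proof.* Let $S=\{v:f(v)\ne0\}$. By positivity, the span of $S$ is $U$-invariant. It is $D$-invariant by positivity and the identity $DU^n\emptyset=r[n]U^{n-1}\emptyset$ [L, Lemma 3]. Hence restriction to $S$ preserves (1), $f$ and $f'$. Relation (1) is symmetric in $m$ and $m'$, so we may repeat the argument with $f'$. ∎

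We call this restriction the *reduction*. It commutes with setting $q=1$. In the rest of this section the qDGG is reduced, so $p_n:=|V_n|=N_n$ is finite. Put $p_n=0$ for $n<0$.

Let $M=M_n$ be the matrix whose entry $M(x,u)$ is the left side of (1). The next lemma is Stanley's eigenvalue computation [S], with $q$ inserted.

**Lemma 5.** *We have $p_n\ge p_{n-1}$. The eigenvalues of $M_n$ are $r[k+1]$, with multiplicity $p_{n-k}-p_{n-k-1}$, for $0\le k\le n$.*

*Proof.* Work over $\mathbb Q(q)$. By induction $DU$ is invertible on level $n-1$. So $p_n\ge p_{n-1}$, and $UD$ on level $n$ has the same eigenvalues together with $p_n-p_{n-1}$ zeros. Now use $DU=r+qUD$. ∎

Put $\operatorname{out}(x)=\sum_yw(x,y)$ and $\operatorname{in}(x)=\sum_zw(z,x)$. The diagonal of (1) gives
$$\operatorname{out}(x)=r+q\operatorname{in}(x),\qquad T_n:=\sum_{x\in V_n}\operatorname{out}(x)=rp_n+qT_{n-1}=r\sum_{k=0}^np_{n-k}q^k.\tag{3}$$

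Write $\operatorname{val}$ for the lowest exponent of $q$. For a common edge $e=(x,y)$, put
$$h(e)=h(x),\qquad b(e)=h(e)-\operatorname{val}w(e).$$
Three facts follow from (3) and positivity.

- **(B1)** $0\le b(e)\le h(e)$.
- **(B2)** Every vertex has an outgoing common edge with $b(e)=h(e)$.
- **(B3)** At each height, at most $r(p_0+\dots+p_G)$ common edges have $b(e)\le G$.

For (B3), note that each such edge of height $n$ contributes at least $1$ to the sum of the coefficients of $q^{n-G},\dots,q^n$ in $T_n$.

## 3. Proof of Theorem 1

We may assume the qDGG is reduced. Write $\preceq$ for coefficientwise inequality. Since $\sum_yw(x,y)w(u,y)\preceq M(x,u)M(u,x)$, we have
$$P:=\sum_{y\in V_{n+1}}\sum_{x\ne u}w(x,y)w(u,y)\ \preceq\ \operatorname{tr}M_n^2-\sum_{x\in V_n}\operatorname{out}(x)^2.\tag{4}$$

**Part (a).** By Lemma 5,
$$\operatorname{tr}M_n^2=r^2\sum_{i,j\ge0}p_{n-\max(i,j)}\,q^{i+j}.$$
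Write $\operatorname{out}(x)=r+d_1(x)q+d_2(x)q^2+\cdots$. By (3), $\sum_xd_k(x)=rp_{n-k}$. Hence the right side of (4) is
$$\Big(r^2p_{n-1}-\sum_xd_1(x)^2\Big)q^2+O(q^3).$$
Since $d_1(x)^2\ge d_1(x)$, the coefficient of $q^2$ in $P$ is at most $(r^2-r)p_{n-1}$. The lower coefficients of $P$ vanish.

By hypothesis every nonzero $w$ is a power of $q$. By (3), height $n$ has $rp_n$ edges with $w=1$ and $rp_{n-1}$ edges with $w=q$. Because $P=O(q^2)$, the edges with $w=1$ have distinct endpoints in $V_{n+1}$, and none of these is the endpoint of an edge with $w=q$.

Let $a_y$ be the number of edges with $w=q$ that end at $y\in V_{n+1}$. Then $\sum a_y=rp_{n-1}$ and $\sum a_y(a_y-1)\le(r^2-r)p_{n-1}$, so $\sum a_y^2\le r^2p_{n-1}$. By Cauchy–Schwarz, at least $p_{n-1}$ of the $a_y$ are nonzero. Therefore $p_{n+1}\ge rp_n+p_{n-1}$. The rank sizes of $Z(r)$ satisfy this with equality.

**Part (b).** Specialize to $q=1-r/(2B)$, and let $j<n$. The eigenvalues of $M_j$ lie in $(0,2B)$, so $\operatorname{tr}M_j^2\le2BT_j$. Also $w(e)\le B$, so $\sum_{h(e)=j}w(e)^2\le BT_j$.

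At level $j$ we have $P=\sum_y\operatorname{in}(y)^2-\sum_e w(e)^2$. Thus Cauchy–Schwarz, the inequality $p_j\le p_{j+1}$ and (4) give
$$\frac{2T_j^2}{p_{j+1}}\le\sum_{x\in V_j}\operatorname{out}(x)^2+\sum_{y\in V_{j+1}}\operatorname{in}(y)^2\le3BT_j.$$
So $p_{j+1}\ge2T_j/(3B)$, and
$$T_{j+1}=rp_{j+1}+qT_j\ge\Big(1+\frac r{6B}\Big)T_j.$$
Since $T_0=r$, part (b) follows.

**Sharpness.** Write $B=2rL$. Let $\Gamma'$ be the rooted tree, with all weights $1$, in which vertices of height $\equiv-1\pmod L$ have two children and all other vertices have one. Write $x^-$ for the parent of $x$. With coefficient $1$, relation (1) reads
$$\sum_{y\text{ child of }u}m(x,y)=\delta_{xu}+q\,m(x^-,u),$$
where the last term is absent at the root. Define $m$ inductively by distributing the monomials on the right, counted with multiplicity, as evenly as possible among the children of $u$.

Along the tree, the multiplicity increases by $1$ at each vertex and is then halved at each branching, up to rounding. By induction it is at most $L$ just after a branching, and at most $2L$ everywhere. Multiplying $m$ by $r$ gives a qDGG with coefficient $r$, multiplicities at most $B$, and $|V_n|=2^{\lfloor n/L\rfloor}\le4^{rn/B}$. ∎

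## 4. Cartesian products and Young's lattice

Call common edges $z\to x\to y$ and $z\to u\to y$, with $x\ne u$, a *diamond* if only $y$ and $z$ contribute to (1) for the pairs $(x,u)$ and $(u,x)$. Multiplying these two relations gives
$$w(x,y)\,w(u,y)=q^2\,w(z,x)\,w(z,u).\tag{5}$$
In particular, the sum of $b$ over the two upper edges equals its sum over the two lower edges.

**Proposition 6.** *A Cartesian product of two dual graded graphs with positive coefficients has no quantization.*

*Proof.* The product of a common edge from each factor is a diamond. Choose common edges $\emptyset\to a_1$ and $\emptyset\to a_2$ in the two factors. By (B1) and (5), all four edges of their product have $b=0$.

By (B2), some common edge leaving $(a_1,a_2)$ has $b=2$. By symmetry we may assume it ends at $(y,a_2)$. It is an upper edge of the diamond whose lower edges go from $(a_1,\emptyset)$ to $(y,\emptyset)$ and to $(a_1,a_2)$. These have $b\le1$ and $b=0$ respectively, which contradicts (5) and (B1). ∎

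**Proof of Theorem 3.** Suppose such weights exist. Put $t=1/q$ and $\bar w(\lambda,\mu)=t^{|\lambda|}w(\lambda,\mu)/r$. At each partition $\lambda$, the outgoing $\bar w$ sum to $t^{|\lambda|}$ plus the incoming $\bar w$. By induction, $\bar w(\lambda,\mu)$ is a nonzero element of $\mathbb R_{\ge0}[t]$ of degree at most $|\lambda|$. In this proof only, set
$$A=\bar w(1,2),\quad B=\bar w(2,21),\quad C=\bar w(21,31),\quad F=\bar w(3,31),$$
$$X=\bar w(21,22),\quad Y=\bar w(22,32),\quad E=\bar w(31,32).$$
Primes denote the transposed edges, and subscripts denote coefficients. We have $\bar w(2,3)=A-B+t^2$. Every square in Young's lattice is a diamond, so
$$BB'=AA',\qquad FC=B(A-B+t^2),\qquad YE=XC.$$
The relations at the vertices $22$, $2$, $3$ and $31$ give
$$Y+Y'=X+t^4,\quad B\preceq A+t^2,\quad F\preceq A-B+t^2+t^3,\quad E\preceq C+F+t^4.$$

*Claim: if $k=\deg C\ge1$, then $k\le2$, $t^k\mid F$ and $t^{k-1}\mid C$.* Since $\deg AA'\le2$, there are three cases.

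1. Suppose $\deg B,\deg B'\le1$. Then $B\preceq A$ and $B'\preceq A'$, so $B=A$. Hence $t^2\mid F$ and $FC=t^2A$, which gives $k=1$.
2. Suppose $B$ is constant and $\deg B'=2$. Then $A_1,A'_1>0$, $0<B\le A_0$ and $B'_1\le A'_1$. The equation $BB'_1=A_0A'_1+A_1A'_0$ forces $B=A_0$, $B'_1=A'_1$ and $A'_0=0$. Hence $t\mid F$ and $\deg FC=2$, which gives $k=1$.
3. Suppose $B'$ is constant and $\deg B=2$. By symmetry with case 2, $B_1=A_1$ and $A_0=0$, so $B_0=0$. Thus $A-B+t^2$ is a scalar multiple of $t^2$, and so $t^2\mid F$ and $C\mid B$. If $k=2$, then $C$ is proportional to $B$, so $t\mid C$.

This proves the claim.

Now suppose $\deg Y=4$. Then $\deg E=\deg X+k-4\le k-1$, so $k\geq1$. The claim and the bound on $E$ give $E=\varepsilon t^{k-1}$ with $0<\varepsilon\le C_{k-1}$. Therefore
$$Y=X(C_{k-1}+C_kt)/\varepsilon\succeq X.$$
By symmetry, $\deg Y'=4$ implies $Y'\succeq X$.

Since $Y+Y'=X+t^4$, we may assume $\deg Y=4$. Then $Y'\preceq t^4$. As $Y'\neq0$, it has degree $4$, so $X\preceq Y'\preceq t^4$. This is impossible, because $X\ne0$ and $\deg X\le3$. ∎

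## 5. Theorem 2: reductions and the case of two nodes

### Reduction to one affine component

The Kac–Moody pair is the Cartesian product of the pairs attached to the components of the Dynkin diagram. In an inactive factor, one of the two graphs has no edges, so the factor disappears on reduction.

An active component is affine, with all $k_i>0$ [K, Theorem 4.3]. Its reduction has vertex set $W^J$, where $J=\{i:\lambda_i=0\}$. Indeed, the span of $W^J$ is invariant under $U$ and $D$ [LS, §2]. Moreover, every Bruhat cover within $W^J$ has positive weight, because $W_J$ is the stabilizer of $\Lambda$.

By Lemma 4 and Proposition 6, a quantization can therefore exist only if there is exactly one active component and its reduction has a quantization.

Conversely, inactive factors can be adjoined to any qDGG. Suppose such a factor has up operator $U_2$ and zero down operator. Use $U\otimes1+q^h\otimes U_2$ and $D\otimes1$, where $q^hx=q^{h(x)}x$. Relation (1) holds because $Dq^h=q\cdot q^hD$. A factor with zero up operator is handled symmetrically. Finally, a quantization on $W$ restricts to each $W^J$ allowed in Theorem 2, since its span is invariant.

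So from now on the Cartan matrix is of affine type.

### The case $I=\{0,1\}$

Here $W$ is infinite dihedral. For some integer $c\ge1$, we have $(k_0,k_1)=(c,c)$ in type $A_1^{(1)}$ and $(k_0,k_1)=(c,2c)$ in type $A_2^{(2)}$. Let $x_n^i$ be the element of length $n$ whose reduced word ends in $s_i$, with $x^i_0$ the identity. Then $x_{n+1}^i=s_{i+n}x_n^i$, with node indices taken modulo $2$.

*Existence.* Give the weak edges of type $s_i$ a weight $\kappa_i(q)$ with $\kappa_i(1)=k_i$, where $\kappa_i$ is constant if $\lambda_i\ne0$. Put
$$m(x_n^i,x_{n+1}^i)=\frac{r[n]+k_i\lambda_iq^n}{\kappa_{i+n}},\qquad m(x_n^{1-i},x_{n+1}^i)=\lambda_iq^n.$$
The two formulas agree at $n=0$. The diagonal relations in (1) follow from $r=k_0\lambda_0+k_1\lambda_1$ and $[n]=1+q[n-1]$. For $(x,u)=(x_n^{1-i},x_n^i)$ with $n\geq 1$, both sides of (1) equal $\lambda_iq^n\kappa_{i+n}$.

Every nonidentity element has exactly one weak upper cover. So (1) determines $m$ from $m'$ and the values of $m$ at height $0$. At $q=1$ we therefore recover $\Gamma_s(\Lambda)$.

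In type $A_1^{(1)}$, and in type $A_2^{(2)}$ with $\lambda_0$ even, the choice $\kappa_i=k_i$ puts all weights in $\mathbb N[q]$. In type $A_2^{(2)}$ with $\lambda_1=0$, take $\kappa_0=c$ and $\kappa_1=c(1+q)$. Each numerator that is divided by $\kappa_1$ is then $r[j]$ with $j$ even, so again all weights lie in $\mathbb N[q]$.

*Nonexistence.* Consider type $A_2^{(2)}$ with $\lambda_0$ odd and $\lambda_1>0$. In any quantization, (3) forces
$$w(x_n^0,x_{n+1}^0)=r[n]+c\lambda_0q^n=cg\,(R[n]+aq^n).$$
Here $g=\gcd(\lambda_0+2\lambda_1,\lambda_0)$ is odd, $\gcd(R,a)=1$ and $R>a\ge1$.

Let a prime divide $R$ with exact exponent $v\ge1$, and let $n>\max(v,2c)$ be an odd prime. The Newton polygon of $R[n]+aq^n$ at the first prime is a single segment of slope $-v/n$. By the Eisenstein–Dumas criterion, this primitive polynomial is irreducible.

Since $n$ is odd, $m'(x_n^0,x_{n+1}^0)$ has value $2c$ at $q=1$. It cannot be divisible by $R[n]+aq^n$, whose value at $1$ exceeds $2c$. So it is the constant $2c$. This forces $2c\mid cg$, a contradiction.

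## 6. Theorem 2: three or more nodes

Let $|I|=d+1\ge3$ and $J=\{i:\lambda_i=0\}\ne I$. Suppose that the pair on $V=W^J$ has a quantization. We derive a contradiction.

We use standard alcove geometry [H, Chapter 4]. In every affine type, twisted or not, $W$ is the affine Weyl group of an irreducible reduced root system $\Phi$ in a Euclidean space $E$ of dimension $d$. Its mirrors are the hyperplanes $(\gamma,\cdot)=k$, for $\gamma\in\Phi$ and $k\in\mathbb Z$. Its translations are $t_\tau$, for $\tau$ in the coroot lattice $Q^\vee$.

Identify $x\in W$ with the alcove $x^{-1}A_0$, where $A_0$ is the fundamental alcove. Then:

- $x$ and $sx$ are adjacent alcoves, for each simple reflection $s$;
- the geometric action of $W$ commutes with left multiplication;
- $\ell(x)$ counts the mirrors separating $x$ from $A_0$;
- $W^J$ consists of the alcoves on the same side as $A_0$ of the mirror of each $s_j$, $j\in J$.

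The common edges are exactly the weak covers in $W^J$. For Bruhat covers and weak covers in $W^J$, respectively, define
$$\mu(x,u)=\ell(x)-\operatorname{val}m(x,u),\qquad\nu(x,sx)=-\operatorname{val}m'(x,sx).$$
Thus $b=\mu+\nu$ on common edges.

Lam and Shimozono prove duality by pairing the off-diagonal terms of (1). We need the further fact that there is at most one such pair.

**Lemma 7.** *Let $x\lessdot u$, and let $s$ be a simple reflection with $sx>x$, $su>u$ and $sx\ne u$. Assume all four elements lie in $W^J$. Then $M(sx,u)=m(sx,su)\,m'(u,su)$, and*
$$\mu(sx,su)+\nu(u,su)=\mu(x,u)+\nu(x,sx).\tag{6}$$

*Proof.* Put $v=sx$, and consider (1) for the pair $(v,u)$. Terms on the left correspond to simple reflections $s'$ with $s'u>u$ and $v\lessdot s'u$. Terms on the right correspond to $s'$ with $s'v<v$ and $s'v\lessdot u$. In both cases $\rho'=s'uv^{-1}$ is a reflection. The choice $s'=s$ contributes to both sides. Put $\rho=suv^{-1}$.

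Suppose some $s'\ne s$ contributes. Then $\rho'\rho=s's$. Since $|I|\geq 3$, this is a nontrivial rotation about the intersection of the mirrors of $s$ and $s'$. So the mirror of $\rho$ contains that intersection, and $\rho\in\langle s,s'\rangle$.

It follows that $u$ and $v$ are distinct elements of equal length in one coset $\langle s,s'\rangle v$. Each therefore has exactly one left descent in $\{s,s'\}$. As $sv<v$ and $su>u$, we get $s'v>v$ and $s'u<u$. So $s'$ contributes to neither side, a contradiction.

Hence $M(sx,u)=m(sx,su)m'(u,su)=q\,m'(x,sx)m(x,u)$. Taking valuations gives (6). ∎

### 6.1. The case $d=2$

We use a determinant inequality that holds in every reduced qDGG.

**Lemma 8.** *Partition $V_n$ into $C$ sequences such that $M(x,u)M(u,x)\ne0$ whenever $x,u$ are consecutive. Then*
$$2(p_0+\dots+p_n)\le2C(n+1)+\sum_{\{x,u\}\text{ consecutive}}\operatorname{val}\big(M(x,u)M(u,x)\big).$$

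*Proof.* Take $0<q<1$, and put $\theta=r/(1-q)$ and $\varepsilon=\theta q^{n+1}/2$. Since $\theta-r[k+1]=\theta q^{k+1}$, Lemma 5 gives
$$\det(\theta-M)=\theta^{p_n}q^{p_0+\dots+p_n}.$$

The nonnegative matrix $M$ has spectral radius $\theta-2\varepsilon$. By the Neumann series, the vector $\xi=(\theta-\varepsilon-M)^{-1}\mathbf 1$ is positive. Conjugate $\theta-M$ by $\operatorname{diag}(\xi)$. The result has row sums at least $\varepsilon$ and off-diagonal entries $-a_{xu}$, where $a_{xu}=M(x,u)\xi_u/\xi_x\ge0$.

By the directed matrix-tree theorem, its determinant is a sum over rooted spanning forests. A forest contributes the product of the row sums at its roots and of $a_{x,\operatorname{parent}(x)}$ over its other vertices. Use our sequences as the forest, once in each direction, and multiply the two lower bounds:
$$\det(\theta-M)^2\ge\varepsilon^{2C}\prod_{\{x,u\}\text{ consecutive}}M(x,u)M(u,x).$$
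Now let $q\to0$ and compare exponents. ∎

Let $d=2$. Call a coset $\langle s,s'\rangle z$, with $s\neq s'$, a *polygon*. It consists of the alcoves around a vertex, and has at most $12$ elements.

For $n\ge1$, let $G_n$ be the graph on all elements of $W$ of length $n$, with one edge for each polygon that contains two such elements. Every nonidentity element has one or two left descents. So exactly two of the three pairs $\{s,s'\}$ consist of a descent and an ascent, and $G_n$ is $2$-regular.

The graph $G_n$ is also connected, by induction from the triangle $G_1$. Indeed, two weak upper covers of one element are adjacent, and adjacent elements have weak upper covers that are equal or adjacent. Thus $G_n$ is a cycle.

Keep only the vertices in $W^J$ and the edges whose polygons lie in $W^J$. If the whole cycle survives, delete one edge. A polygon that meets $W^J$ without lying in it is centred on the mirror of some $s_j$, $j\in J$. Only $O(1)$ alcoves of length $n$ touch a given mirror. To see this, note that the alcoves touching it form finitely many orbits under a translation $t_\tau$ along it, and on each orbit $\ell(t_{k\tau}A)$ is a positive constant times $|k|$, plus $O(1)$. We have therefore partitioned $V_n$ into $C=O(1)$ paths.

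Consider an edge of one of these paths, for $n\ge6$. Let $z$ be the minimum of its polygon. Write the two sides of the polygon as $z=x_0,x_1,\dots$ and $z=y_0,y_1,\dots$. The edge is $\{x_k,y_k\}$ for some $1\le k\le5$. Put
$$\sigma_j=\mu(x_j,y_{j+1})+\mu(y_j,x_{j+1})+\nu(x_j,x_{j+1})+\nu(y_j,y_{j+1}).$$
Applying Lemma 7 to $x_{j-1}\lessdot y_j$ and to $y_{j-1}\lessdot x_j$ shows that $\sigma_j=\sigma_{j-1}$ for $1\le j\le k$. The lemma also gives
$$\operatorname{val}\big(M(x_k,y_k)M(y_k,x_k)\big)=2n-\sigma_k=2n-b(z,x_1)-b(z,y_1).$$

Since $z$ is not the identity, $(z,x_1)$ and $(z,y_1)$ are its only outgoing common edges. By (B2), one of them has $b=\ell(z)\ge n-5$. Call the other $e_z$. Lemma 8 now gives
$$2(p_0+\dots+p_n)\le O(n)+(n+5)p_n-\sum_zb(e_z).\tag{7}$$

By Bott's formula [H, §8.9], the length generating function of $W$ is
$$\frac{(1+t)(1+t+\dots+t^{a-1})}{(1-t)(1-t^{a-1})},\qquad a\in\{3,4,6\}.$$
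The order of each product $s_is_j$ divides $a$, so the length generating function of $W_J$ divides the numerator. Hence $p_n=cn+O(1)$ with $c>0$. Thus (7) implies $\sum_zb(e_z)=O(n)$.

On the other hand, the $e_z$ are $p_n-C$ distinct edges, lying at no more than five heights. By (B3), for every fixed $G$ we have $\sum_zb(e_z)\ge Gcn-O_G(1)$. Taking $G$ large gives a contradiction.

### 6.2. The case $d\ge3$

We show that, deep in a chamber, $b$ is periodic along the mirrors of the simple roots. This will contradict (B1) and (B2).

Since $J\ne I$, the inward normal roots of the walls of $A_0$ indexed by $J$ are linearly independent. Choose a positive system of $\Phi$ that contains them. Let $\beta_1,\dots,\beta_d$ be its simple roots and $\omega_1,\dots,\omega_d$ the dual basis.

All alcoves in $\Omega=\{v:(\beta_i,v)>1\text{ for all }i\}$ belong to $W^J$. On $\Omega$,
$$\ell(A)=\sum_{\gamma>0}\lfloor(\gamma,A)\rfloor+\text{constant}.\tag{8}$$
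A statement holds for *deep* $\tau$ if it holds whenever all $(\beta_i,\tau)$ are sufficiently large.

Regard galleries as $1$-chains in the adjacency graph of alcoves. Extend $\nu$ to chains in $\Omega$ by antisymmetry and additivity.

For a simple root $\beta$, a *$\beta$-strip* is a region $k-1<(\beta,\cdot)<k$. A superscript $\beta$ denotes reflection of an object in that strip across its upper wall $(\beta,\cdot)=k$.

Since $s_\beta$ permutes the positive roots other than $\beta$, formula (8) gives $\ell(A^\beta)=\ell(A)+1$ when both alcoves lie in $\Omega$. Hence $A\lessdot A^\beta$. Let $p$ be a gallery from $A$ to $A'$ in a $\beta$-strip, with $p$ and $p^\beta$ in $\Omega$. Summing (6) along $p$ gives
$$\nu(p)-\nu(p^\beta)=\mu(A',A'^\beta)-\mu(A,A^\beta).\tag{9}$$

**Step 1: $\nu$ is periodic on cycles.** For $1$-cycles $z,z'$, write $z\sim z'$ if $\nu(t_\tau z)=\nu(t_\tau z')$ for deep $\tau\in Q^\vee$. This equivalence relation respects sums and translations.

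By (9), a cycle $z$ in a $\beta$-strip satisfies $z\sim z^\beta$. Reflecting repeatedly, upward or downward, gives
$$z\sim s_\beta z\sim t_{\pm\beta^\vee}z.\tag{10}$$

Let $F$ be a face of codimension $2$, and let $z_F$ be a closed gallery going once around it. If $\beta$ is not orthogonal to $F$, then $z_F$ lies in a $\beta$-strip, so (10) applies to it.

We claim that $z_F\sim t_{\gamma^\vee}z_F$ for every root $\gamma$ not orthogonal to $F$. Consider the open cone on which all positive roots orthogonal to $F$ are positive. It contains the dominant chamber $\mathcal C$. It is invariant under translations parallel to $F$, so it meets $\gamma^\perp$. Hence there is a gallery of Weyl chambers
$$\mathcal C=u_0^{-1}\mathcal C,\ u_1^{-1}\mathcal C,\ \dots,\ u_k^{-1}\mathcal C$$
inside this cone, with $\gamma^\perp$ a wall of the last chamber.

At each step $u_i=s_\beta u_{i-1}$ for a simple root $\beta$. This root is not orthogonal to $u_{i-1}F$, because the gallery stays in the cone. Put $u=u_k$. By (10), $z\sim uz$ for every $Q^\vee$-translate $z$ of $z_F$. Also, $u\gamma$ is a simple root up to sign and is not orthogonal to $uF$. Therefore
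$$z_F\sim uz_F\sim t_{u\gamma^\vee}uz_F=u\,t_{\gamma^\vee}z_F\sim t_{\gamma^\vee}z_F,$$
as claimed.

The roots not orthogonal to $F$ span a nonzero subspace, since $\dim F=d-2\ge1$. This subspace is invariant under reflections in those roots. It is also invariant under reflections in the remaining roots, which permute the spanning set. By irreducibility it equals $E$.

There are finitely many faces $F$ up to translation, and the $z_F$ generate all $1$-cycles, by the Coxeter presentation. So there is an integer $N\geq1$ such that the lattice $\mathcal L=\sum_j\mathbb ZN\omega_j$ lies in $Q^\vee$, and $z\sim t_\tau z$ for all cycles $z$ and all $\tau\in\mathcal L$.

Consequently $\nu(t_\tau z)$ takes a constant value $\bar\nu(z)$ for deep $\tau\in\mathcal L$. The function $\bar\nu$ is additive and $\mathcal L$-invariant. It satisfies $\bar\nu(z^\beta)=\bar\nu(z)$ for cycles in a $\beta$-strip.

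**Step 2: a skew form.** Fix $\tau\in\mathcal L$. A *$\tau$-gallery* is a gallery from some alcove $A$ to $t_\tau A$. For $\tau$-galleries $p,p'$, choose a gallery $a$ from the start of $p$ to the start of $p'$, and put
$$\Delta(p,p')=\bar\nu(p+t_\tau a-p'-a).$$
By $\mathcal L$-invariance, this does not depend on $a$. It is unchanged when both galleries are translated by the same element of $\mathcal L$. It also satisfies $\Delta(p,p'')=\Delta(p,p')+\Delta(p',p'')$.

It follows that, for $\sigma\in\mathcal L$, the number $c(\sigma,\tau):=\Delta(p,t_\sigma p)$ is independent of $p$ and additive in $\sigma$. The formula
$$c(\sigma,\tau)=\bar\nu(p+t_\tau a-t_\sigma p-a),$$
in which $a$ is a $\sigma$-gallery, shows that $c$ is skew-symmetric. Hence $c(\sigma,\tau)=(\sigma,S\tau)$ for a skew-adjoint operator $S$ on $E$.

**Step 3: the skew form vanishes.** Let $\beta=\beta_i$ and $\tau=N\omega_j$, with $j\ne i$. Then $t_\tau$ preserves each $\beta$-strip and commutes with the reflections in its walls.

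Let $e=(A,A^\beta)$ be a pair of adjacent alcoves separated by a mirror of $\beta$. Choose a $\tau$-gallery $p$ that starts at $A$ and stays in its strip. Take $a=e$ in the definition of $\Delta$ and use (9). This gives
$$b(t_{\sigma+\tau}e)-b(t_\sigma e)=\Delta(p,p^\beta)\qquad\text{for deep }\sigma\in\mathcal L.\tag{11}$$
Apply this to $\sigma,\sigma+\tau,\sigma+2\tau,\dots$. Since $b\ge0$, we get $\Delta(p,p^\beta)\ge0$.

Let $p'$ be any other $\tau$-gallery in the same strip. Choosing $a$ within the strip shows that $\Delta(p,p')=\Delta(p^\beta,p'^\beta)$. Hence $\Delta(p',p'^\beta)=\Delta(p,p^\beta)$. So this quantity is nonnegative for every $\tau$-gallery in every $\beta$-strip.

Reflecting $p$ upward $2N$ times translates it by $N\beta^\vee\in\mathcal L$. Thus $c(N\beta^\vee,\tau)$ is a sum of $2N$ such nonnegative terms, and
$$c(N\beta_i^\vee,N\omega_j)\ge\Delta(p,p^\beta)\ge0.\tag{12}$$

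The matrix of $S$ in the basis $(\omega_j)$ has entries $S_{ij}=(\beta_i,S\omega_j)$. By (12), its off-diagonal entries are nonnegative. Hence $\operatorname{tr}S^2=\sum_{i,j}S_{ij}S_{ji}\ge0$. But $S$ is skew-adjoint, so $\operatorname{tr}S^2=-\operatorname{tr}S^*S$. Therefore $S=0$. By (12), the right side of (11) vanishes.

**Step 4: the contradiction.** There are finitely many adjacent pairs of alcoves modulo $\mathcal L$. So (11) shows that
$$b(t_{-N\omega_j}e)=b(e)$$
for every edge $e$ that is sufficiently deep in $\Omega$ and crosses a mirror of $\beta_i$, and for every $j\ne i$.

Start at a sufficiently deep alcove and, using (B2), follow common edges with $b=h$. Each step raises one of the integers $\lfloor(\gamma,\cdot)\rfloor$, $\gamma>0$, so the path stays deep. The mirrors of the simple roots cut $E$ into bounded boxes. The path therefore eventually crosses a mirror of some $\beta_i$, by an edge $e$. For $j\ne i$,
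$$b(t_{-N\omega_j}e)=b(e)=h(e)>h(t_{-N\omega_j}e).$$
This contradicts (B1), and completes the proof of Theorem 2. ∎

## 7. Remaining questions

Theorem 1 determines the least exponential growth rate for multiplicities at most $B$ only up to a constant factor. The exact constant remains open.

Our obstructions use nonnegativity of the coefficients, which is part of Lam's definition. We make no claim about weights with coefficients of both signs.
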